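# A Short Derivation of the Achievable Rate of RIS-Aided Massive MIMO Systems with Imperfect CSI

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper revisits the closed-form uplink rate found by Zhi *et al.* for reconfigurable intelligent surface (RIS)-aided massive multiple-input multiple-output (MIMO) systems with Rician fading, linear minimum mean square error (LMMSE) channel estimation and maximal ratio combining (MRC). The original proof expands the interference and the signal leakage into 57 expectations and evaluates them one at a time. We replace this expansion by one application of the law of total variance. Given the user-RIS channels, the combiner output gain is an inner product of two Gaussian vectors, and its conditional mean is again such an inner product, up to a constant. One elementary Gaussian formula therefore evaluates both parts of the variance. The same identity gives the rate under spatial correlation and electromagnetic interference (EMI). The results are exact for all array sizes and all RIS phase shifts.

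**Index Terms**—Reconfigurable intelligent surface (RIS), massive MIMO, two-timescale design, achievable rate, law of total variance, electromagnetic interference (EMI).

## I. Introduction

An RIS can supply a propagation path to users whose links to the base station (BS) are weak. Tracking the channel of every reflecting element is expensive, which has motivated two-timescale operation [1], [2]. The RIS phases are then chosen from statistical channel state information (CSI), and the BS estimates only the aggregated channel of each user. Such a design needs an explicit formula for the rate as a function of the phases.

Zhi *et al.* obtained this formula for Rician fading on both hops and imperfect CSI [1, Theorem 2]. It is the basis of their power scaling laws and of their phase optimization. The difficulty is that the cascaded channels are not Gaussian and that all users share the RIS-BS channel. In [1, Appendix E], each cascaded channel and each estimate is split into four parts. Two lists of 240 cross terms are screened, and 25 expectations for the interference and 32 for the leakage are then computed. The version with spatial correlation and EMI [1, Theorem 4] needs a second calculation of this kind, which [1] gives in outline.

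Term-by-term expansions were used earlier for perfect CSI [3], [4]. Shorter arguments are known when one hop is simpler. With purely line-of-sight (LoS) user-RIS links, the aggregated channel is Gaussian, which is exploited in [5]. For Rayleigh fading, Van Chien *et al.* [6, Lemma 1] compute the fourth moment of one channel by using that the cascaded part is Gaussian once the user-RIS link is fixed. This is the closest precedent for our conditioning step. Correlated Rician fading on both hops with EMI is studied for cell-free systems in [7], where the estimate and its error are taken to be independent. For a non-Gaussian channel they are in general only uncorrelated, and we make no such assumption. The Gaussian formulas that we use are classical consequences of Reed's moment theorem [8]. Versions appear in [9, Lemmas 4 and 5] and [10, Lemma 3], and we include a proof.

The two rate formulas are due to [1]. The contribution of this paper is their derivation.

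- We prove one identity for the mean and variance of the product of an estimate with a two-hop channel (Lemma 3). Its proof splits no channel into parts and lists no cross terms.
- We obtain [1, Theorem 2] by substitution. The interference and the leakage come from the same calculation.
- We obtain [1, Theorem 4] by treating the EMI as one more input to the RIS. The identity also covers finite user-RIS Rician factors in that model, a case that [1] leaves open.

Section II describes the model, Section III the estimator and Section IV the rate. Section V adds correlation and EMI, and Section VI concludes. The proofs of the two theorems are in Appendices A–C. They use no result of [1].

*Notations*: For random vectors, $\bar{\mathbf a}=\mathbb E\{\mathbf a\}$, $\mathbf C_{ab}=\mathbb E\{(\mathbf a-\bar{\mathbf a})(\mathbf b-\bar{\mathbf b})^H\}$ and $\mathbf C_a=\mathbf C_{aa}$. For scalars, $\mathrm{Cov}\{X,Y\}=\mathbb E\{XY^*\}-\mathbb E\{X\}\mathbb E\{Y^*\}$ and $\mathrm{Var}\{X\}=\mathrm{Cov}\{X,X\}$. Vectors are called *jointly Gaussian* if they are affine functions of one $\mathcal{CN}(\mathbf 0,\mathbf I)$ vector, so constants are included. The Frobenius norm is $\|\cdot\|_F$.

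## II. System Model

We use the model of [1]. A BS with $M$ antennas serves $K$ single-antenna users through an RIS with $N$ elements and a fixed phase matrix $\boldsymbol\Phi=\mathrm{diag}(e^{j\theta_1},\dots,e^{j\theta_N})$. It receives

$$\mathbf y=\sqrt p\sum_{i=1}^K\mathbf q_ix_i+\mathbf n,\qquad \mathbf q_i=\mathbf H_2\boldsymbol\Phi\mathbf h_i+\mathbf d_i,\tag{1}$$

where $x_i\sim\mathcal{CN}(0,1)$ and $\mathbf n\sim\mathcal{CN}(\mathbf 0,\sigma^2\mathbf I_M)$. It detects $x_k$ from $r_k=\hat{\mathbf q}_k^H\mathbf y$, where $\hat{\mathbf q}_k$ is its estimate of $\mathbf q_k$.

### A. Channel Model

The direct link is $\mathbf d_k\sim\mathcal{CN}(\mathbf 0,\gamma_k\mathbf I_M)$, and the two hops are

$$\mathbf h_k=\sqrt{\tfrac{\alpha_k}{\varepsilon_k+1}}\big(\sqrt{\varepsilon_k}\,\overline{\mathbf h}_k+\tilde{\mathbf h}_k\big),\qquad \mathbf H_2=\sqrt{\tfrac{\beta}{\delta+1}}\big(\sqrt\delta\,\mathbf a_M\mathbf a_N^H+\tilde{\mathbf H}_2\big).\tag{2}$$

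Here $\alpha_k,\beta,\gamma_k$ are path losses and $\varepsilon_k,\delta$ are Rician factors. The entries of $\tilde{\mathbf h}_k$ and $\tilde{\mathbf H}_2$ are independent $\mathcal{CN}(0,1)$ variables. All fading terms, symbols and noise samples are mutually independent. About the deterministic array responses we need only $\|\mathbf a_M\|^2=M$ and $\|\mathbf a_N\|^2=\|\overline{\mathbf h}_k\|^2=N$.

Put $c_k=\frac{\beta\alpha_k}{(\delta+1)(\varepsilon_k+1)}$. Absorbing the phases and path losses into the first hop gives

$$\mathbf q_k=\mathbf H\mathbf u_k+\mathbf d_k,\qquad \mathbf H=\mathbf L+\tilde{\mathbf H}_2,\qquad \mathbf L=\sqrt\delta\,\mathbf a_M\mathbf a_N^H,\tag{3}$$

where

$$\mathbf u_k=\sqrt{\tfrac{\beta}{\delta+1}}\,\boldsymbol\Phi\mathbf h_k\sim\mathcal{CN}(\bar{\mathbf u}_k,c_k\mathbf I_N),\qquad \bar{\mathbf u}_k=\sqrt{c_k\varepsilon_k}\,\boldsymbol\Phi\overline{\mathbf h}_k .$$

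We abbreviate

$$f_k=\mathbf a_N^H\boldsymbol\Phi\overline{\mathbf h}_k,\qquad \lambda_k=c_k\delta\varepsilon_k|f_k|^2,\qquad \rho_k=Nc_k(\varepsilon_k+1)+\gamma_k.$$

Then

$$\|\mathbf L\bar{\mathbf u}_k\|^2=M\lambda_k,\quad \|\mathbf L\|_F^2=MN\delta,\quad \|\bar{\mathbf u}_k\|^2=Nc_k\varepsilon_k,\quad \mathbb E\|\mathbf u_k\|^2+\gamma_k=\rho_k.\tag{4}$$

For deterministic $\mathbf a,\mathbf b\in\mathbb C^N$, the vectors $\tilde{\mathbf H}_2\mathbf a$ and $\tilde{\mathbf H}_2\mathbf b$ are jointly Gaussian with zero mean. Since the rows of $\tilde{\mathbf H}_2$ are independent and standard,

$$\mathbb E\{(\tilde{\mathbf H}_2\mathbf a)(\tilde{\mathbf H}_2\mathbf b)^H\}=(\mathbf b^H\mathbf a)\,\mathbf I_M.\tag{5}$$

## III. Channel Estimation

The users send orthogonal pilots during $\tau\ge K$ of the $\tau_c$ symbols of a coherence interval. Correlating with the $k$-th pilot yields $\mathbf y_p^k=\mathbf q_k+\mathbf n_k$, where $\mathbf n_k\sim\mathcal{CN}(\mathbf 0,\nu\mathbf I_M)$ and $\nu=\sigma^2/(\tau p)$. Let $\eta_k=\rho_k+\nu$ and

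$$e_{k0}=\frac{\rho_k}{\eta_k},\qquad e_{k2}=\frac{MNc_k\delta+\rho_k}{MNc_k\delta+\eta_k},$$

$$e_{k1}=\frac{e_{k2}+(M-1)e_{k0}}{M},\qquad e_{k3}=\frac{e_{k2}^2+(M-1)e_{k0}^2}{M}.$$

These are the constants $e_{k1},e_{k2},e_{k3}$ of [1], whose $a_{k4}$ and $Ma_{k3}$ equal $e_{k0}$ and $e_{k2}-e_{k0}$.

**Lemma 1.** *The LMMSE estimate of $\mathbf q_k$ is $\hat{\mathbf q}_k=\mathbf L\bar{\mathbf u}_k+\mathbf A_k(\mathbf y_p^k-\mathbf L\bar{\mathbf u}_k)$, where $\mathbf A_k$ is Hermitian and*

$$\mathbf A_k\mathbf L=e_{k2}\mathbf L,\qquad \mathrm{Tr}\,\mathbf A_k=Me_{k1},\qquad \mathrm{Tr}\,\mathbf A_k^2=Me_{k3}.\tag{6}$$

*Proof:* By (5), given $\mathbf u_k$ the vector $\mathbf q_k$ has mean $\mathbf L\mathbf u_k$ and covariance $(\|\mathbf u_k\|^2+\gamma_k)\mathbf I_M$. Its unconditional mean is therefore $\mathbf L\bar{\mathbf u}_k$, and its covariance is $\mathbf C=Nc_k\delta\,\mathbf a_M\mathbf a_M^H+\rho_k\mathbf I_M$. The LMMSE matrix is $\mathbf A_k=\mathbf C(\mathbf C+\nu\mathbf I_M)^{-1}$ [11, Ch. 12]. It acts as $e_{k2}$ on $\mathbf a_M$ and as $e_{k0}$ on the orthogonal complement. ∎

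The LMMSE error is orthogonal to every affine function of the observation. In particular,

$$\mathbb E\{\hat{\mathbf q}_k^H\mathbf q_k\}=\mathbb E\|\hat{\mathbf q}_k\|^2.\tag{7}$$

## IV. Analysis of the Achievable Rate

### A. Derivation of the Rate

For $i\ne k$, define

$$E_k^{\rm signal}=|\mathbb E\{\hat{\mathbf q}_k^H\mathbf q_k\}|^2,\quad E_k^{\rm leak}=\mathrm{Var}\{\hat{\mathbf q}_k^H\mathbf q_k\},\quad I_{ki}=\mathbb E|\hat{\mathbf q}_k^H\mathbf q_i|^2,\quad E_k^{\rm noise}=\mathbb E\|\hat{\mathbf q}_k\|^2,$$

and set

$$\underline R_k=\frac{\tau_c-\tau}{\tau_c}\log_2(1+\mathrm{SINR}_k),\qquad \mathrm{SINR}_k=\frac{pE_k^{\rm signal}}{pE_k^{\rm leak}+p\sum_{i\ne k}I_{ki}+\sigma^2E_k^{\rm noise}}.\tag{8}$$

This is the standard use-and-then-forget bound [12], and we recall why it holds. The difference $r_k-\sqrt p\,\mathbb E\{\hat{\mathbf q}_k^H\mathbf q_k\}x_k$ is uncorrelated with $x_k$, and its variance is the denominator in (8). The best linear estimate of $x_k$ from $r_k$ thus has error variance $1/(1+\mathrm{SINR}_k)$. Since the Gaussian law maximizes entropy for a given variance, the mutual information between $x_k$ and $r_k$ is at least $\log_2(1+\mathrm{SINR}_k)$. Side information about the channels, being independent of $x_k$, can only increase it.

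**Theorem 1** ([1, Theorem 2])**.** *The ergodic rate of user $k$ is at least $\underline R_k$ in (8), where $E_k^{\rm signal}=(E_k^{\rm noise})^2$ and*

$$E_k^{\rm noise}=M\{\lambda_k+Nc_k\delta e_{k2}+\rho_ke_{k1}\},\tag{9}$$

$$I_{ki}=V_{ki}+M^2c_kc_i\varepsilon_k\varepsilon_i\,\big|\delta f_k^*f_i+e_{k1}\overline{\mathbf h}_k^H\overline{\mathbf h}_i\big|^2,\tag{10}$$

$$E_k^{\rm leak}=V_{kk}+Mc_k\big\{2\lambda_ke_{k2}(1+e_{k2})+Nc_k\big(2\delta e_{k2}^2+(2\varepsilon_k+1)e_{k3}\big)\big\}.\tag{11}$$

*Here, for all $i$ including $i=k$,*

$$\begin{aligned}V_{ki}={}&M\rho_i\{\lambda_k+Nc_k\delta e_{k2}^2+\eta_ke_{k3}\}\\&+M\eta_ke_{k2}^2\{\lambda_i+Nc_i\delta\}\\&+M^2c_i\{\lambda_k(N\delta+2e_{k1})+Nc_k\varepsilon_ke_{k1}^2\}\\&+M^2c_k\{\lambda_ie_{k2}(N\delta e_{k2}+2e_{k1})+Nc_i\varepsilon_ie_{k1}^2\}\\&+M^2Nc_kc_i\{\delta e_{k2}(N\delta e_{k2}+2e_{k1})+e_{k1}^2\}.\end{aligned}\tag{12}$$

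*Proof:* See Appendix B. ∎

**Remark 1.** The expressions printed in [1, Theorem 2] are (9)–(11) with $\lambda$, $\rho$ and $\eta$ written out. The nine lines of $I_{ki}$ in [1] arise as follows.

- Lines 1 and 7 are the second term of (10).
- Line 2 is $M\lambda_k\{\rho_i+Mc_i(N\delta+2e_{k1})\}$.
- Line 3 is $M\lambda_i\{\eta_ke_{k2}^2+Mc_ke_{k2}(N\delta e_{k2}+2e_{k1})\}$.
- Lines 4 and 6 are $M^2Nc_kc_i\{N\delta^2e_{k2}^2+2\delta e_{k1}e_{k2}+(\varepsilon_k+\varepsilon_i+1)e_{k1}^2\}$.
- Lines 5, 8 and 9 are $M\{N\delta e_{k2}^2(\rho_ic_k+\eta_kc_i)+\rho_i\eta_ke_{k3}\}$, sorted by powers of $N$.

For $E_k^{\rm leak}$, the terms of (11) that contain $\lambda_k$ form lines 1 and 2 in [1]. The remaining terms, sorted by powers of $N$ and $M$, form lines 3–6.

## V. Extension to Correlated Channels with EMI

### A. Channel Model with Spatial Correlation

The second model of [1] differs in three ways.

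1. In (2), $\tilde{\mathbf H}_2$ is replaced by $\tilde{\mathbf H}_2\mathbf R^{1/2}$, where $\mathbf R=\mathbf R_{ris}$ is a correlation matrix.
2. The user-RIS links are purely LoS, that is, $\mathbf h_k=\sqrt{\alpha_k}\,\overline{\mathbf h}_k$.
3. In every pilot and data symbol, an independent EMI vector $\boldsymbol\xi\sim\mathcal{CN}(\mathbf 0,\sigma_e^2\mathbf R_{emi})$ adds $\mathbf H_2\boldsymbol\Phi\boldsymbol\xi$ to the received signal.

We allow $\mathbf R$ and $\mathbf R_{emi}$ to be any positive semidefinite matrices. Now $\mathbf q_k=\mathbf H\mathbf u_k+\mathbf d_k$ with $\mathbf H=\mathbf L+\tilde{\mathbf H}_2\mathbf R^{1/2}$ and with deterministic $\mathbf u_k=\sqrt{\beta/(\delta+1)}\,\boldsymbol\Phi\mathbf h_k$. For this model we put

$$\mathbf S=\tfrac{\beta}{\delta+1}\boldsymbol\Phi\mathbf R_{emi}\boldsymbol\Phi^H,\quad \kappa=\tfrac{\sigma_e^2}{\tau p},\quad \rho_k=\mathbf u_k^H\mathbf R\mathbf u_k+\gamma_k,\quad \eta_k=\rho_k+\nu+\kappa\,\mathrm{Tr}(\mathbf R\mathbf S).$$

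### B. Channel Estimation

The observation becomes $\mathbf y_p^k=\mathbf H(\mathbf u_k+\mathbf w)+\mathbf d_k+\mathbf n_k$, where $\mathbf w\sim\mathcal{CN}(\mathbf 0,\kappa\mathbf S)$ is independent of the other terms. Conditioning on $\mathbf w$ and using (5) shows that $\mathbf y_p^k$ has mean $\mathbf L\mathbf u_k$ and covariance $\eta_k\mathbf I_M+\kappa\mathbf L\mathbf S\mathbf L^H$. Its cross-covariance with $\mathbf q_k$ is $\rho_k\mathbf I_M$. The LMMSE estimate is therefore

$$\hat{\mathbf q}_k=\mathbf L\mathbf u_k+\boldsymbol\Upsilon_k(\mathbf y_p^k-\mathbf L\mathbf u_k),\qquad \boldsymbol\Upsilon_k=\rho_k\big(\eta_k\mathbf I_M+\kappa\mathbf L\mathbf S\mathbf L^H\big)^{-1},\tag{13}$$

and (7) holds as before.

### C. Achievable Rate

The EMI in the data phase is uncorrelated with the other terms of $r_k$. It adds $\sigma_e^2E_k^{\rm emi}$ to the denominator in (8), where $E_k^{\rm emi}=\mathbb E\{\hat{\mathbf q}_k^H\mathbf H\mathbf S\mathbf H^H\hat{\mathbf q}_k\}$. Let

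$$t_k=\mathrm{Tr}\,\boldsymbol\Upsilon_k,\qquad \mathbf W_k=\mathbf L^H\boldsymbol\Upsilon_k\mathbf L+t_k\mathbf R,\qquad \mathbf z_k=(\mathbf L^H\mathbf L+t_k\mathbf R)\mathbf u_k.$$

**Theorem 2** ([1, Theorem 4])**.** *With spatial correlation and EMI, the rate bound (8) holds with $\sigma_e^2E_k^{\rm emi}$ added to the denominator. Its terms are $E_k^{\rm signal}=(E_k^{\rm noise})^2$, $E_k^{\rm leak}=V_{kk}$ and $I_{ki}=V_{ki}+|\mathbf z_k^H\mathbf u_i|^2$, where*

$$E_k^{\rm noise}=\|\mathbf L\mathbf u_k\|^2+\rho_kt_k=\|\mathbf L\mathbf u_k\|^2+\kappa\,\mathrm{Tr}(\boldsymbol\Upsilon_k^2\mathbf L\mathbf S\mathbf L^H)+\eta_k\mathrm{Tr}\,\boldsymbol\Upsilon_k^2,\tag{14}$$

$$V_{ki}=\rho_iE_k^{\rm noise}+\eta_k\|\boldsymbol\Upsilon_k\mathbf L\mathbf u_i\|^2+\kappa\,\mathbf u_i^H\mathbf W_k\mathbf S\mathbf W_k\mathbf u_i,\tag{15}$$

$$E_k^{\rm emi}=\mathrm{Tr}(\mathbf R\mathbf S)E_k^{\rm noise}+\eta_k\mathrm{Tr}(\boldsymbol\Upsilon_k^2\mathbf L\mathbf S\mathbf L^H)+\mathbf z_k^H\mathbf S\mathbf z_k+\kappa\,\mathrm{Tr}\{(\mathbf W_k\mathbf S)^2\}.\tag{16}$$

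*Proof:* See Appendix C. ∎

**Remark 2.** In [1, Theorem 4], the leakage, the interference and the EMI are each a sum of eight numbered terms. To recover them, insert the second form of (14) and write out $\mathbf W_k$ and $\mathbf z_k$.

- *Leakage.* The first two terms of $V_{kk}$ give terms 1–4 and 7. The third gives terms 5, 6 and 8.
- *Interference.* The first two terms of $V_{ki}$, together with $|\mathbf u_k^H\mathbf L^H\mathbf L\mathbf u_i|^2$, give terms 1–4. The rest gives terms 5–8.
- *EMI.* The first two terms of (16) give terms 2 and 3. The third gives terms 1, 5 and 7, and the fourth gives terms 4, 6 and 8. In term 5 of [1], the symbol $\boldsymbol\Phi_{emi}$ should be read as $\boldsymbol\Phi\mathbf R_{emi}$.

**Remark 3.** The LoS assumption can be dropped. Let the $\mathbf u_k\sim\mathcal{CN}(\bar{\mathbf u}_k,\mathbf C_k)$ be independent with arbitrary covariances. Set $\rho_k=\mathbb E\{\mathbf u_k^H\mathbf R\mathbf u_k\}+\gamma_k$ and define $\eta_k$ from it as above. The LMMSE matrix becomes

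$$\mathbf A=(\rho_k\mathbf I_M+\mathbf L\mathbf C_k\mathbf L^H)\big(\eta_k\mathbf I_M+\mathbf L(\mathbf C_k+\kappa\mathbf S)\mathbf L^H\big)^{-1}.$$

It is Hermitian, since both factors are real combinations of $\mathbf I_M$ and $\mathbf a_M\mathbf a_M^H$. Lemma 3 then gives every term of the rate, using the substitutions of Appendix C with $\bar{\mathbf u}=\bar{\mathbf u}_k$ and $\mathbf C_u=\mathbf C_k+\kappa\mathbf S$. Its correction $\Delta$ is needed only for the leakage, and (19) evaluates it in closed form.

## VI. Conclusion

Both rate formulas of [1] follow from one variance decomposition. Conditioning on the signals that reach the RIS makes the channel and its estimate jointly Gaussian, and the conditional mean of their product is again a Gaussian inner product. Since the formulas are unchanged, whatever is deduced from them in [1] can be deduced from this shorter proof.

## Appendix A: Some Useful Results

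**Lemma 2.** *For jointly Gaussian vectors $\mathbf a$ and $\mathbf b$, of equal length in (17) and (18),*

$$\mathbb E\{\mathbf a^H\mathbf b\}=\bar{\mathbf a}^H\bar{\mathbf b}+\mathrm{Tr}\,\mathbf C_{ba},\tag{17}$$

$$\mathrm{Var}\{\mathbf a^H\mathbf b\}=\bar{\mathbf a}^H\mathbf C_b\bar{\mathbf a}+\bar{\mathbf b}^H\mathbf C_a\bar{\mathbf b}+\mathrm{Tr}(\mathbf C_a\mathbf C_b),\tag{18}$$

$$\mathrm{Cov}\{\|\mathbf a\|^2,\|\mathbf b\|^2\}=2\,\mathrm{Re}\{\bar{\mathbf a}^H\mathbf C_{ab}\bar{\mathbf b}\}+\|\mathbf C_{ab}\|_F^2.\tag{19}$$

*Proof:* Write $\mathbf a=\bar{\mathbf a}+\mathbf X\mathbf g$ and $\mathbf b=\bar{\mathbf b}+\mathbf Y\mathbf g$ with $\mathbf g\sim\mathcal{CN}(\mathbf 0,\mathbf I)$. The $g_m$ are independent with uniform phases, $\mathbb E|g_m|^2=1$ and $\mathbb E|g_m|^4=2$. Hence the variables $1$, $g_m$, $g_m^*$ and $g_m^*g_n-\mathbb 1_{m=n}$ are orthonormal. In this system,

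$$\mathbf a^H\mathbf b=\big(\bar{\mathbf a}^H\bar{\mathbf b}+\mathrm{Tr}\,\mathbf X^H\mathbf Y\big)+\bar{\mathbf a}^H\mathbf Y\mathbf g+\mathbf g^H\mathbf X^H\bar{\mathbf b}+\big(\mathbf g^H\mathbf X^H\mathbf Y\mathbf g-\mathrm{Tr}\,\mathbf X^H\mathbf Y\big).$$

The constant coefficient is (17). The squared moduli of the other coefficients sum to $\|\mathbf Y^H\bar{\mathbf a}\|^2+\|\mathbf X^H\bar{\mathbf b}\|^2+\|\mathbf X^H\mathbf Y\|_F^2$, which is (18).

Now expand $\mathbf a^H\mathbf a$ and $\mathbf b^H\mathbf b$ in the same way. The inner product of their nonconstant coefficients is $2\,\mathrm{Re}\{\bar{\mathbf a}^H\mathbf X\mathbf Y^H\bar{\mathbf b}\}+\mathrm{Tr}(\mathbf X^H\mathbf X\mathbf Y^H\mathbf Y)$, which is (19). ∎

The variance (18) does not involve the cross-covariance. This is why the cases $i=k$ and $i\ne k$ can be treated together.

**Lemma 3.** *Let $\mathbf L$, $\mathbf R\succeq\mathbf 0$ and $\mathbf A=\mathbf A^H$ be deterministic, and let $\mathbf H=\mathbf L+\tilde{\mathbf H}_2\mathbf R^{1/2}$. Let $(\mathbf u,\mathbf v)$ be jointly Gaussian. Let $(\mathbf d',\mathbf d)$ be jointly Gaussian with zero mean, covariances $\gamma'\mathbf I_M$ and $\gamma\mathbf I_M$, and cross-covariance $\mathbf C_{dd'}=\gamma_0\mathbf I_M$. Assume that $\tilde{\mathbf H}_2$, $(\mathbf u,\mathbf v)$ and $(\mathbf d',\mathbf d)$ are independent, and consider*

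$$\hat{\mathbf q}=\mathbf L\bar{\mathbf u}+\mathbf A(\mathbf H\mathbf u+\mathbf d'-\mathbf L\bar{\mathbf u}),\qquad \mathbf q=\mathbf H\mathbf v+\mathbf d.$$

*Define the random quantities*

$$\mathbf m=\mathbf L\bar{\mathbf u}+\mathbf A\mathbf L(\mathbf u-\bar{\mathbf u}),\qquad P=\mathbf u^H\mathbf R\mathbf u+\gamma',\qquad Q=\mathbf v^H\mathbf R\mathbf v+\gamma,$$

*and the constants*

$$\eta=\mathbb E P,\quad \rho=\mathbb E Q,\quad t=\mathrm{Tr}\,\mathbf A,\quad \mathbf W=\mathbf L^H\mathbf A\mathbf L+t\mathbf R,\quad \bar{\mathbf z}=(\mathbf L^H\mathbf L+t\mathbf R)\bar{\mathbf u}.$$

*Then*

$$\mathbb E\|\hat{\mathbf q}\|^2=\mathbb E\|\mathbf m\|^2+\eta\,\mathrm{Tr}\,\mathbf A^2,\tag{20}$$

$$\mathbb E\{\hat{\mathbf q}^H\mathbf q\}=\bar{\mathbf z}^H\bar{\mathbf v}+\mathrm{Tr}(\mathbf C_{vu}\mathbf W)+\gamma_0t,\tag{21}$$

$$\begin{aligned}\mathrm{Var}\{\hat{\mathbf q}^H\mathbf q\}={}&\rho\,\mathbb E\|\hat{\mathbf q}\|^2+\eta\,\mathbb E\|\mathbf A\mathbf L\mathbf v\|^2\\&+\bar{\mathbf z}^H\mathbf C_v\bar{\mathbf z}+\bar{\mathbf v}^H\mathbf W\mathbf C_u\mathbf W\bar{\mathbf v}+\mathrm{Tr}(\mathbf W\mathbf C_u\mathbf W\mathbf C_v)+\Delta,\end{aligned}\tag{22}$$

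*where*

$$\Delta=\mathrm{Cov}\{Q,\|\mathbf m\|^2\}+\mathrm{Cov}\{P,\|\mathbf A\mathbf L\mathbf v\|^2\}+\mathrm{Tr}(\mathbf A^2)\,\mathrm{Cov}\{P,Q\}.\tag{23}$$

*In particular, $\Delta=0$ if $\mathbf u$ and $\mathbf v$ are independent.*

*Proof:* Condition on $(\mathbf u,\mathbf v)$. By (5), $\hat{\mathbf q}$ and $\mathbf q$ are then jointly Gaussian. Their means are $\mathbf m$ and $\mathbf L\mathbf v$, their covariances are $P\mathbf A^2$ and $Q\mathbf I_M$, and $\mathbf C_{q\hat q}=(\mathbf u^H\mathbf R\mathbf v+\gamma_0)\mathbf A$. With $\mathbf z=\mathbf L^H\mathbf m+t\mathbf R\mathbf u=\bar{\mathbf z}+\mathbf W(\mathbf u-\bar{\mathbf u})$, formulas (17) and (18) give

$$\begin{aligned}\mathbb E\{\|\hat{\mathbf q}\|^2\mid\mathbf u,\mathbf v\}&=\|\mathbf m\|^2+P\,\mathrm{Tr}\,\mathbf A^2,\\ \mathbb E\{\hat{\mathbf q}^H\mathbf q\mid\mathbf u,\mathbf v\}&=\mathbf z^H\mathbf v+\gamma_0t,\\ \mathrm{Var}\{\hat{\mathbf q}^H\mathbf q\mid\mathbf u,\mathbf v\}&=Q\big(\|\mathbf m\|^2+P\,\mathrm{Tr}\,\mathbf A^2\big)+P\|\mathbf A\mathbf L\mathbf v\|^2.\end{aligned}$$

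Averaging the first line gives (20). The pair $(\mathbf z,\mathbf v)$ is jointly Gaussian with $\mathbf C_z=\mathbf W\mathbf C_u\mathbf W$ and $\mathbf C_{vz}=\mathbf C_{vu}\mathbf W$, so (17) applied to the second line gives (21).

By the law of total variance, $\mathrm{Var}\{\hat{\mathbf q}^H\mathbf q\}$ is the mean of the third line plus the variance of the second. The mean of a product of real variables is the product of their means plus their covariance. The mean of the third line is therefore $\rho\,\mathbb E\|\hat{\mathbf q}\|^2+\eta\,\mathbb E\|\mathbf A\mathbf L\mathbf v\|^2+\Delta$. By (18), the variance of the second line consists of the other three terms of (22).

Finally, each covariance in (23) pairs a function of $\mathbf u$ with a function of $\mathbf v$, so it vanishes under independence. ∎

## Appendix B: Proof of Theorem 1

Apply Lemma 3 with $\mathbf R=\mathbf I_N$, $\mathbf A=\mathbf A_k$, $(\mathbf u,\mathbf d')=(\mathbf u_k,\mathbf d_k+\mathbf n_k)$ and $(\mathbf v,\mathbf d)=(\mathbf u_i,\mathbf d_i)$. Then $\hat{\mathbf q}=\hat{\mathbf q}_k$, $\mathbf q=\mathbf q_i$, $\eta=\eta_k$ and $\rho=\rho_i$. By (6), $t=Me_{k1}$ and

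$$\bar{\mathbf z}=M(\delta\,\mathbf a_N\mathbf a_N^H+e_{k1}\mathbf I_N)\bar{\mathbf u}_k,\qquad \mathbf W=M(\delta e_{k2}\,\mathbf a_N\mathbf a_N^H+e_{k1}\mathbf I_N).$$

From (4), (6), (20) and $\delta|\mathbf a_N^H\bar{\mathbf u}_i|^2=\lambda_i$, we read off

$$\begin{aligned}\mathbb E\|\hat{\mathbf q}\|^2&=M\{\lambda_k+Nc_k\delta e_{k2}^2+\eta_ke_{k3}\},\\ \mathbb E\|\mathbf A\mathbf L\mathbf v\|^2&=Me_{k2}^2\{\lambda_i+Nc_i\delta\},\\ \|\bar{\mathbf z}\|^2&=M^2\{\lambda_k(N\delta+2e_{k1})+Nc_k\varepsilon_ke_{k1}^2\},\\ \|\mathbf W\bar{\mathbf v}\|^2&=M^2\{\lambda_ie_{k2}(N\delta e_{k2}+2e_{k1})+Nc_i\varepsilon_ie_{k1}^2\},\\ \mathrm{Tr}\,\mathbf W^2&=M^2N\{\delta e_{k2}(N\delta e_{k2}+2e_{k1})+e_{k1}^2\}.\end{aligned}$$

In (22) these five quantities carry the weights $\rho_i$, $\eta_k$, $c_i$, $c_k$ and $c_kc_i$. They are thus the five lines of (12), and $\mathrm{Var}\{\hat{\mathbf q}_k^H\mathbf q_i\}=V_{ki}+\Delta$ for every $i$.

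### A. Interference Term

For $i\ne k$ we have $\Delta=0$, $\mathbf C_{vu}=\mathbf 0$ and $\gamma_0=0$. The mean (21) is

$$\bar{\mathbf z}^H\bar{\mathbf u}_i=M\sqrt{c_kc_i\varepsilon_k\varepsilon_i}\,\big(\delta f_k^*f_i+e_{k1}\overline{\mathbf h}_k^H\overline{\mathbf h}_i\big).$$

Adding its squared modulus to the variance gives (10).

### B. Signal Term and Noise Term

For $i=k$ we have $\mathbf C_{vu}=c_k\mathbf I_N$ and $\gamma_0=\gamma_k$. The mean (21) is

$$M(\lambda_k+Nc_k\varepsilon_ke_{k1})+MNc_k(\delta e_{k2}+e_{k1})+M\gamma_ke_{k1}.$$

By (7), this proves (9) and $E_k^{\rm signal}=(E_k^{\rm noise})^2$.

### C. Signal Leakage

It remains to find $\Delta$ for $i=k$, where $P$ and $Q$ equal $\|\mathbf u_k\|^2$ up to constants. Use (19) with $\mathbf a=\mathbf u_k$ and with $\mathbf b=\mathbf m$, $\mathbf A\mathbf L\mathbf u_k$ and $\mathbf u_k$ in turn. The means $\bar{\mathbf b}$ are $\mathbf L\bar{\mathbf u}_k$, $e_{k2}\mathbf L\bar{\mathbf u}_k$ and $\bar{\mathbf u}_k$. The cross-covariances $\mathbf C_{ab}$ are $c_ke_{k2}\mathbf L^H$, $c_ke_{k2}\mathbf L^H$ and $c_k\mathbf I_N$. By (4) and (23),

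$$\begin{aligned}\Delta={}&\big(2Mc_k\lambda_ke_{k2}+MNc_k^2\delta e_{k2}^2\big)+\big(2Mc_k\lambda_ke_{k2}^2+MNc_k^2\delta e_{k2}^2\big)\\&+Me_{k3}\,Nc_k^2(2\varepsilon_k+1),\end{aligned}$$

which is the second term of (11). ∎

## Appendix C: Proof of Theorem 2

Apply Lemma 3 with $\mathbf A=\boldsymbol\Upsilon_k$ and $(\mathbf u,\mathbf d')=(\mathbf u_k+\mathbf w,\mathbf d_k+\mathbf n_k)$. By (13), $\hat{\mathbf q}=\hat{\mathbf q}_k$. Also $\mathbf C_u=\kappa\mathbf S$, $\eta=\eta_k$, $\mathbf W=\mathbf W_k$ and $\bar{\mathbf z}=\mathbf z_k$. Equation (20) is the second form of (14).

First take $(\mathbf v,\mathbf d)=(\mathbf u_i,\mathbf d_i)$, so that $\rho=\rho_i$. Since $\mathbf v$ is deterministic, $\mathbf C_v=\mathbf C_{vu}=\mathbf 0$ and $\Delta=0$, even for $i=k$. The variance (22) is therefore (15). For $i\ne k$, the mean (21) is $\mathbf z_k^H\mathbf u_i$, which gives $I_{ki}$. For $i=k$, it is $\mathbf z_k^H\mathbf u_k+\gamma_kt_k=\|\mathbf L\mathbf u_k\|^2+\rho_kt_k$. With (7), this gives the signal term and the first form of (14).

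Next take $\mathbf d=\mathbf 0$ and $\mathbf v\sim\mathcal{CN}(\mathbf 0,\mathbf S)$, independent of everything else. Then $E_k^{\rm emi}=\mathbb E|\hat{\mathbf q}_k^H\mathbf H\mathbf v|^2$. The mean (21) is zero, $\rho=\mathrm{Tr}(\mathbf R\mathbf S)$ and $\Delta=0$, so (22) is (16). ∎
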